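\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The singular set of gradient flows]{The singular set of gradient flows of linear growth functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

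\begin{abstract}
We prove partial regularity for gradient flows of general convex functionals with linear growth in every dimension $N$, and we determine the size of the singular set. For a $\mu$-elliptic Lagrangian, a locally bounded weak solution is smooth outside a closed set which does not grow in time and has zero $(N-2/\mu)$-dimensional Hausdorff measure at every positive time. The exponent is optimal for every $\mu>2$. For the time-dependent minimal surface equation it equals $N-2/3$. The results hold for all initial data in $L^N$ and fail for data in $L^p$ with $2\le p<N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the regularity of gradient flows of convex functionals with linear growth. Let $\Omega\subset\R^N$, $N\ge2$, be open, and let $f\in C(\Omega\times\R^N)$ be convex in the second variable. The $L^2$ gradient flow of the functional
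$$\mathcal F(u)=\int_\Omega f(x,Du)$$
is the equation
\begin{equation}\label{eq:flow}
u_t=\divi(\partial_\xi f(x,Du))\qquad\text{in }(0,T)\times\Omega
\end{equation}
for a real-valued function $u$. The model case is the area integrand $f=\jb{\xi}:=\sqrt{1+|\xi|^2}$, which gives the time-dependent minimal surface equation of Lichnewsky and Temam \cite{LT},
\begin{equation}\label{eq:area}
u_t=\divi\bigg(\frac{Du}{\sqrt{1+|Du|^2}}\bigg).
\end{equation}
Other examples are plastic antiplanar shear \cite{Zhou,HZ} and the total variation flow \cite{ACM}.

Existence and uniqueness are well understood. G\'orny and Maz\'on \cite{GM} introduced a notion of weak solution which covers all these equations, and proved that the Neumann and Dirichlet problems are well posed for it. At each time, such a solution is only known to have bounded variation. The diffusion degenerates for large gradients, and singularities of the initial datum may survive for a positive time \cite{Ecker,BDP}. It is therefore natural to ask where a weak solution is classical, and how large the remaining set can be.

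For minimisers of $\mathcal F$ this question has a long history. Minimal graphs are smooth \cite{BDM}. Partial regularity for general integrands is due to Anzellotti and Giaquinta \cite{AG}; see also \cite{GK}. For the ellipticity needed to rule out a singular part of the gradient we refer to \cite{Bildhauer,Gmeineder}. Less is known about the flow. Solutions of \eqref{eq:area} with Lipschitz data satisfy interior gradient bounds \cite{LT,Gerhardt,Ecker}, and Bellettini, Novaga and Orlandi \cite{BNO} proved that a class of solutions with rough data becomes smooth after a finite time. On convex domains, \L asica and Rybka \cite{LR} proved that $W^{1,1}$ regularity is preserved. Jumps in one dimension were analysed by Bertsch and Dal Passo \cite{BDP}. Partial regularity for the flow was studied by Hardt and Tonegawa \cite{HT}. To our knowledge it has been available only in low dimensions, and the possible dimension of the singular set was not known even for \eqref{eq:area}.

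\medskip
Our aim is to answer the question in every dimension. We use the following conditions.

{\flushleft (A1)} There are $\alpha,L>0$ such that $\alpha|\xi|-L\le f(x,\xi)\le L(1+|\xi|)$.

{\flushleft (A2)} The function $f^0(x,\xi)=\lim_{t\to0^+}tf(x,\xi/t)$ is continuous on $\Omega\times\R^N$.

{\flushleft (A3)} The function $f$ is smooth, and there are $\mu>1$ and $\lambda,\Lambda>0$ such that
$$D^2_\xi f(x,\xi)\ge\lambda\jb\xi^{-\mu}\,\mathrm{Id},\qquad |D_x^jD_\xi^kf(x,\xi)|\le\Lambda\jb\xi^{1-k}\quad\text{for }0\le j,k\le2 .$$

Conditions (A1)--(A2) are those of \cite{GM}, without the symmetry of $f^0$, and they are always in force. Condition (A3) is the usual $\mu$-ellipticity \cite{Bildhauer}, and it is assumed only where we say so. The area integrand satisfies it with $\mu=3$.

We call $(t,x)$ a \emph{regular point} if $u$ agrees a.e.\ with a $C^\infty$ function in a space-time neighbourhood of $(t,x)$. The remaining points form the \emph{singular set} $\Sigma$. It is relatively closed, and we write $\Sigma_t=\{x:(t,x)\in\Sigma\}$. Let $u$ be a locally bounded weak solution, with no boundary condition imposed. Our first result, Theorem \ref{thm:partial}, is the parabolic counterpart of the Anzellotti--Giaquinta theorem. It says that $(t,x)$ is regular whenever $u(t)$ is approximately differentiable at $x$ and $f$ is smooth and nondegenerate near $(x,\nabla u(t,x))$. Our main result, Theorem \ref{thm:main}, says that under (A3)
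\begin{equation}\label{eq:main}
\Sigma_t\subset\Sigma_\tau\quad\text{and}\quad\cH^{N-2/\mu}(\Sigma_t)=0\qquad\text{for all }0<\tau<t<T.
\end{equation}

For every $\mu>2$ the exponent is optimal (Theorem \ref{thm:sharp} and Example \ref{ex:cantor}). Thus the largest possible dimension of $\Sigma_t$ for equation \eqref{eq:area} is exactly $N-\frac23$. It exceeds the dimension of a jump set, although stationary solutions have no singularities at all. For $\mu\le2$ we obtain $u(t)\in W^{1,1}_{loc}(\Omega)$ for all $t>0$; in this range we do not claim that \eqref{eq:main} is optimal. Local boundedness is automatic for initial data in $L^N_{loc}$, and so for all the solutions of \cite{GM} in the plane. For data in $L^p$ with $2\le p<N$, every point may be singular.

The exponent has a simple heuristic explanation. A gradient of size $K$ on a length $r$ relaxes in a time of order $r^2K^\mu$. A singularity which lasts for a unit time therefore needs $K\gtrsim r^{-2/\mu}$, and a function of bounded variation can afford this in at most $r^{2/\mu-N}$ balls of radius $r$. The main obstacle to a proof is that a solution which is close to a plane in $L^1$ might still have thin spikes, which the degenerate diffusion does not remove in the natural time $r^2$. We exclude them by a local estimate of $u_t$ in every $L^q$ (Lemma \ref{lem:velocity}). It plays the role that Stein's theorem \cite{Stein} plays for linear diffusions, and its proof uses the running maximum from the rising sun lemma. We then apply De Giorgi's iteration and Wang's parabolic version \cite{Wang} of Savin's small perturbation theorem \cite{Savin}. Our gradient estimates are of Bernstein and Moser type, as in \cite{LT,Ecker}, and the dependence on $x$ is handled by Oleinik's inequality \cite{OR}. The last step adapts an idea from the study of ruptures of thin films \cite{JL,DP}: a Sobolev function with an integrable negative power has a small zero set.

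The paper is organised as follows. Section \ref{sec:prelim} recalls the notion of weak solution, proves local boundedness, and shows that locally bounded weak solutions are limits of classical ones. Section \ref{sec:partial} is devoted to partial regularity, and Section \ref{sec:singular} to the proof of \eqref{eq:main}. In Section \ref{sec:sharp} we show that the results are sharp.

\section{Preliminaries}\label{sec:prelim}

\subsection{Anzellotti pairings and weak solutions}

We refer to \cite{AFP} for BV functions, and write $Dw=\nabla w\,\cL^N+D^sw$. Let $\z\in L^\infty(\Omega;\R^N)$ with $\divi\z\in L^2_{loc}(\Omega)$, and let $w\in BV_{loc}(\Omega)\cap L^2_{loc}(\Omega)$. The Anzellotti pairing \cite{Anzellotti} is the Radon measure $(\z,Dw)$ defined by
\begin{equation}\label{eq:pairing}
\int\eta\,(\z,Dw)=-\int\eta\, w\divi\z\,dx-\int w\,\z\cdot\nabla\eta\,dx,\qquad\eta\in C_c^\infty(\Omega).
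\end{equation}
Its absolutely continuous part has density $\z\cdot\nabla w$, and its singular part is denoted by $\z\cdot D^sw$. For smooth $\z$ it is the usual product. By (A1) and convexity, every $z\in\partial_\xi f(x,\xi)$ satisfies
\begin{equation}\label{eq:flux}
|z|\le L,\qquad z\cdot\xi\ge\alpha|\xi|-2L,\qquad z\cdot\theta\le f^0(x,\theta)\quad\text{for all }\theta\in\R^N .
\end{equation}
Moreover, $f^0(x,\theta)\ge\alpha|\theta|$. The following definition is the interior part of the one in \cite{GM}.

\begin{definition}\label{def:weak}
A function $u\in W^{1,2}_{loc}(0,T;L^2_{loc}(\Omega))$ is a \emph{weak solution} of \eqref{eq:flow} if for a.e.\ $t$ we have $u(t)\in BV_{loc}(\Omega)$ and there is a vector field $\z(t)$ such that
$$\z\in\partial_\xi f(x,\nabla u)\ \text{ a.e.},\qquad u_t=\divi\z\ \text{ in }\mathcal D'(\Omega),\qquad\z\cdot D^su=f^0(x,D^su)\ \text{ as measures}.$$
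\end{definition}

We always take the representative which is continuous in time with values in $L^2_{loc}(\Omega)$. Since $(\z,Du)\ge\alpha|Du|-2L\cL^N$, formula \eqref{eq:pairing} shows that $t\mapsto|Du(t)|(B)$ is locally integrable for each ball $B\Subset\Omega$. The function $\nabla u$ is jointly measurable, being the a.e.\ limit of spatial mollifications of $Du$.

When $f$ satisfies (A3) we write $\ba=D_\xi f$ and $A=D^2_\xi f$, and we call $C^\infty$ solutions of $u_t=\divi\ba(x,\nabla u)$ \emph{classical}. We use two standard facts from \cite{LSU}. First, a classical solution obeys interior estimates of every order, which depend only on bounds for $u$ and $\nabla u$ and on the ellipticity and derivatives of $f$ near the range of $(x,\nabla u)$. Second, a smooth strictly parabolic equation of this type on a torus, possibly with lower order terms, has for smooth data a smooth solution which exists as long as $u$ and $\nabla u$ stay bounded. We also need the following special case of \cite[Theorem 1.1]{Wang}.

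\begin{theorem}[Wang]\label{thm:wang}
Let $F(X,\theta,x)$ be continuous and nondecreasing in the symmetric matrix $X$, with $F(0,0,x)=0$. Suppose that on the set $\{\|X\|<\delta,\ |\theta|<\delta,\ x\in B_1\}$ it is uniformly elliptic and has finite $C^2$ norm. There is $\delta_0>0$, depending only on $N$, $\delta$, this norm and the ellipticity constants, such that every solution of $w_t=F(D^2w,\nabla w,x)$ in $(-1,0]\times B_1$ with $|w|\le\delta_0$ satisfies $|\nabla w|\le\delta$ in $(-\frac14,0]\times B_{1/2}$.
\end{theorem}

\subsection{Local boundedness}

The exponent $N$ in the next result is familiar from the total variation flow \cite{ACM}.

\begin{proposition}\label{prop:bounded}
Let $u\in C([0,T);L^2_{loc}(\Omega))$ be a weak solution with $u(0)\in L^N_{loc}(\Omega)$. Then $u$ is locally bounded in $(0,T)\times\Omega$.
\end{proposition}

\begin{proof}
It suffices to bound $u$ from above, since $-u$ solves the equation with Lagrangian $f(x,-\xi)$. Fix $T'<T$.

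{\flushleft\bf Step 1.} Let $\beta\in C^1(\R)$ be increasing with bounded derivative. The density of $(\z,D\beta(u))$ with respect to $|D\beta(u)|$ equals the density of $(\z,Du)$ with respect to $|Du|$; see \cite[Proposition 2.8]{Anzellotti} and \cite[Appendix C]{ACM}. Hence $(\z,D\beta(u))\ge\alpha|D\beta(u)|-2L\beta'(u)\cL^N$. By \eqref{eq:pairing} and the Sobolev inequality, for $\eta\ge0$,
$$\int\eta\,\beta(u)u_t\,dx+c\|\eta\,\beta(u)\|_{L^{N/(N-1)}}\le C\int\big(\eta\,\beta'(u)+|\nabla\eta||\beta(u)|\big)dx .$$
By approximation, this holds for $\beta(s)=\min\{(s-k)_+,m\}^{p-1}$, $p\ge2$, with $\beta'$ the left derivative. We integrate in time and let $m\to\infty$. Taking $k=0$ and successively $p=3,\dots,N$, we find $u_+\in L^\infty(0,T';L^N_{loc}(\Omega))$. Now take $p=N$ and put $v=(u-k)_+$. For $0\le s\le t\le T'$ and concentric balls $B_r\subset B_{r+\rho}\Subset\Omega$ with $\rho\le1$, we get
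\begin{equation}\label{eq:LN}
\int_{B_r}v(t)^N+c\int_s^t\bigg(\int_{B_r}v^N\bigg)^{1-\frac1N}\le\int_{B_{r+\rho}}v(s)^N+\frac C\rho\int_s^t\!\!\int_{B_{r+\rho}\cap\{v>0\}}(v^{N-1}+v^{N-2}).
\end{equation}
With $s=0$, this shows that $\sup_{t\le T'}\int_B(u(t)-k)_+^N\to0$ as $k\to\infty$, for each ball $B\Subset\Omega$.

{\flushleft\bf Step 2.} Let $B_{2R}\Subset\Omega$ with $R\le1$, and let $y_0\in(0,1)$ be small. Put
$$r_j=R(1+2^{-j}),\quad k_j=k+1-2^{-j},\quad y_j=64^{-2Nj}y_0,\quad\tau_j=y_j^{1/(2N)},\quad t_j=\sum_{i<j}\tau_i .$$
We claim that $\int_{B_{r_j}}(u(t)-k_j)_+^N\le y_j$ for $t\in[t_j,T']$. For $j=0$ this holds once $k$ is large. Assume it for $j$, and let $t\in[t_{j+1},T']$, $v=(u-k_{j+1})_+$ and $\rho=(r_j-r_{j+1})/2$. On $\{v>0\}$ we have $v^{N-1}+v^{N-2}\le C4^j(u-k_j)^N$. So on subintervals of $[t-\tau_j,t]$ and inside $B_{r_j}$, the last term of \eqref{eq:LN} is at most $C8^j\tau_jy_j$. Applying \eqref{eq:LN} on $[t-\tau_j,t]$, we find $s$ in this interval with
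$$\int_{B_{r_j-\rho}}v(s)^N\le\big(C8^jy_j/\tau_j\big)^{\frac N{N-1}}\le C64^jy_j^{1+\frac1{2N}} .$$
Applying it again on $[s,t]$, we obtain
$$\int_{B_{r_{j+1}}}v(t)^N\le C64^jy_j^{1+\frac1{2N}}=Cy_0^{\frac1{2N}}y_j\le y_{j+1},$$
provided that $y_0$ is small. This proves the claim. Thus $u\le k+1$ in $(2y_0^{1/(2N)},T')\times B_R$, and $y_0$ can be taken arbitrarily small.
\end{proof}

\subsection{Approximation by classical solutions}

For a smooth function $u$ we write $W=\jb{\nabla u}$, and we evaluate $A$ at $(x,\nabla u)$.

\begin{lemma}\label{lem:bernstein}
Assume {\rm(A3)}, and let $u$ be a smooth solution of $u_t=\divi\ba(x,\nabla u)+g$. Then, for $x$ in a compact subset of $\Omega$,
\begin{equation}\label{eq:bernstein}
W_t+\frac\lambda2W^{-\mu-3}|D^2u|^2\le\divi(A\nabla W)+C+C\Big(\frac{A\nabla W\cdot\nabla W}{W}\Big)^{1/2}+\frac{\nabla u\cdot\nabla g}{W},
\end{equation}
where $C$ depends only on $N$, $\Lambda$ and the compact set.
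\end{lemma}

\begin{proof}
Put $H=D^2u$ and $u_k=\partial_ku$. Let $\partial_{x_k}$ denote the partial derivative of a function of $(x,\xi)$. Differentiating the equation gives
$$\partial_tu_k=\divi(A\nabla u_k)+\tr(H\,\partial_{x_k}A)+\sum_i\partial_{x_i}\partial_{x_k}\ba_i+\partial_kg .$$
We multiply by $u_k/W$ and sum over $k$. The first term on the right becomes $\divi(A\nabla W)-S$, where
$$S=W^{-1}\big(\tr(AH^2)-A\nabla W\cdot\nabla W\big)\ge W^{-3}\tr(AH^2)\ge\lambda W^{-\mu-3}|H|^2 .$$
For the second term we recall the proof of Oleinik's inequality. If $\xi$ and a unit vector $e$ are fixed, the function $x\mapsto A(x,\xi)e\cdot e$ is nonnegative and has $C^2$ norm at most $C\jb\xi^{-1}$. By Taylor's formula, $|\partial_{x_k}A\,e\cdot e|^2\le C\jb\xi^{-1}Ae\cdot e$. Using this for the eigenvectors of $H$, we get
$$|\tr(H\,\partial_{x_k}A)|\le C\big(W^{-1}\tr(AH^2)\big)^{1/2}=C\big(S+W^{-1}A\nabla W\cdot\nabla W\big)^{1/2}.$$
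The third term is bounded, and Young's inequality gives \eqref{eq:bernstein}.
\end{proof}

Next we regularise the Lagrangian for $x$ in a fixed ball $B''\Subset\Omega$. If (A3) holds, we put $f_n=f$. Otherwise, with an even mollifier $\varrho$, we put
$$f_n(x,\xi)=\iint f\big(x+\eps_ny,\ \xi+\eps_n\jb\xi\theta\big)\varrho(y)\varrho(\theta)\,dy\,d\theta+\eps_n\jb\xi .$$
The integral is convex in $\xi$. Indeed, $(\xi,s)\mapsto\int f(x,\xi+s\theta)\varrho(\theta)\,d\theta$ is convex and even in $s$, so it is nondecreasing for $s\ge0$. Moving the derivatives onto the kernels, we see that $f_n$ satisfies (A3) with $\mu=3$ and constants depending on $n$. By (A2) and Dini's theorem, the monotone convergence of $t(f(x,\xi/t)-f(x,0))$ to $f^0$ is locally uniform. Hence $f(\cdot,\xi)/\jb\xi$ has, on compact sets, a modulus of continuity independent of $\xi$. We may therefore choose $\eps_n\to0$ so that
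\begin{equation}\label{eq:fn}
|f_n-f|\le n^{-2}\jb\xi .
\end{equation}
For large $n$, $f_n$ satisfies (A1) with constants $\alpha/2$ and $2L$. Also, $f_n\to f$ in $C^\infty_{loc}$ on every open set on which $f$ is smooth.

\begin{proposition}\label{prop:approx}
Let $u$ be a locally bounded weak solution, let $I\Subset(0,T)$ be an interval, and let $B\Subset B''$ be concentric balls. There are uniformly bounded classical solutions $u_n$ in $I\times B$ of the equations with Lagrangians $f_n$ such that:
\begin{itemize}
\item[(i)] $u_n\to u$ in $C(\overline I;L^2(B))$;
\item[(ii)] $\sup_n\sup_{t\in I_0}\int_{B_0}|\nabla u_n(t)|\,dx<\infty$ whenever $I_0\Subset I$ and $B_0\Subset B$;
\item[(iii)] if {\rm(A3)} holds, then $\nabla u_n\to\nabla u$ a.e.\ in $I\times B$ along a subsequence.
\end{itemize}
In particular, $u(t)\in BV_{loc}(\Omega)$ for every $t\in(0,T)$.
\end{proposition}

\begin{proof}
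{\bf Step 1.} Take a concentric ball with $B\Subset B'\Subset B''$, and let $|u|\le M$ in $I\times B'$. We regard $B''$ as a subset of a large flat torus $\mathbb T$. We extend $f_n$ from $B'$ to $\mathbb T$ as $f_n(\pi(x),\xi)$, where $\pi:\mathbb T\to B''$ is smooth and is the identity on $B'$. Choose $g_n\in C^\infty(\overline I\times\mathbb T)$ with $|g_n|\le M$ and $\sup_t\|g_n-u\|_{L^2(B')}\le1/n$, and choose $\eta\in C_c^\infty(B')$ with $\eta=1$ on $B$. With $\ba_n=D_\xi f_n$, consider
$$v_t=\divi\ba_n(x,\nabla v)+n|\nabla\eta|^2(g_n-v)\quad\text{in }I\times\mathbb T,\qquad v=g_n\quad\text{at the initial time}.$$
The maximum principle gives $|v|\le M$. At a spatial maximum of $\jb{\nabla v}$, inequality \eqref{eq:bernstein} gives $\partial_t\jb{\nabla v}\le C_n$. Hence a smooth solution exists on the whole of $\overline I$, and we let $u_n$ be its restriction to $I\times B$. Multiplying the equation by $v$, we also get $\iint|\nabla v|\le Cn$.

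{\flushleft\bf Step 2.} Let $\z_n=\ba_n(x,\nabla v)$. By \eqref{eq:pairing} and the boundedness of $\z$ and $\z_n$,
\begin{align*}
\frac12\frac d{dt}\int\eta^2(u-v)^2&+\int\eta^2(\z-\z_n,D(u-v))\\
&\le C\int|\eta||\nabla\eta||u-v|-\frac n2\int\eta^2|\nabla\eta|^2\big((u-v)^2-(u-g_n)^2\big)\le\frac Cn .
\end{align*}
The measure on the left is
$$(\z-\z_n)\cdot(\nabla u-\nabla v)\,\cL^N+f^0(x,D^su)-\z_n\cdot D^su .$$
By convexity, \eqref{eq:flux} and \eqref{eq:fn}, it is at least $-n^{-2}\big((\jb{\nabla u}+\jb{\nabla v})\cL^N+|D^su|\big)$. Integrating in time gives (i). Under (A3) both of its parts are nonnegative. So $(\ba(x,\nabla u)-\ba(x,\nabla u_n))\cdot(\nabla u-\nabla u_n)\to0$ in $L^1(I\times B)$, and strict convexity gives (iii).

Finally, let $\zeta\in C^\infty_c(B)$. Multiplying the equation by $\zeta^2u_n$ gives $\iint\zeta^2|\nabla u_n|\le C$. Multiplying it by $\zeta^2\partial_tu_n$ gives $\frac d{dt}\int\zeta^2f_n(x,\nabla u_n)\le C\int|\nabla\zeta|^2$. Together these yield (ii).
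\end{proof}

\section{Partial regularity}\label{sec:partial}

In this section the Lagrangian of the weak solution satisfies only (A1)--(A2). We first prove two estimates for smooth solutions, with constants that do not depend on the ellipticity.

\begin{lemma}\label{lem:velocity}
Let $u$ be a classical solution in a neighbourhood of $[t_0,t_1]\times\overline B$ with $|u|\le M$. Let $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, and put $\chi(t)=(t-t_0)/(t_1-t_0)$ and $Q=(t_0,t_1)\times B$. Then, for every $q\ge3$,
$$\|\chi\eta\,u_t\|_{L^q(Q)}\le q^2\Big(\frac M{t_1-t_0}+L\|\nabla\eta\|_\infty\Big)|Q|^{1/q}.$$
Consequently, every locally bounded weak solution has $u_t\in L^q_{loc}((0,T)\times\Omega)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $k\ge0$ and $s\in[t_0,t_1)$, and let $s=s_0<\dots<s_m=t_1$ be equally spaced. Put $X=u-kt$, $\z=\ba(x,\nabla u)$, and
$$X_j=X(s_j,\cdot),\qquad Y_j=\max_{j\le i\le m}X_i,\qquad P_j=Y_j-X_j .$$
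Since $Y_j=\max\{X_j,Y_{j+1}\}$, we have $P_j-P_{j+1}=X_{j+1}-\min\{X_j,Y_{j+1}\}$. Write $f[w]=f(x,\nabla w)$. For Lipschitz functions, $f[\min\{v,w\}]+f[\max\{v,w\}]=f[v]+f[w]$ a.e. Hence, by convexity,
\begin{align*}
\z(s_{j+1})\cdot\nabla(P_j-P_{j+1})&\ge f[X_{j+1}]-f[\min\{X_j,Y_{j+1}\}]\\
&=f[X_{j+1}]-f[X_j]+f[Y_j]-f[Y_{j+1}] .
\end{align*}
The right-hand side telescopes, and $Y_m=X_m$. Using convexity once more,
$$\sum_{j=0}^{m-1}\z(s_{j+1})\cdot\nabla(P_j-P_{j+1})\ge f[Y_0]-f[X_0]\ge\z(s)\cdot\nabla P_0\qquad\text{a.e.\ in }B.$$
We multiply by $\eta$ and integrate by parts. Put
$$G=\divi(\eta\z)-k\eta=\eta(u_t-k)+\z\cdot\nabla\eta .$$
Since $\sum_j(P_j-P_{j+1})=P_0$, we obtain $\sum_j\int G(s_{j+1})(P_j-P_{j+1})\le\int G(s)P_0$.

{\flushleft\bf Step 2.} Consider the Lipschitz function $P(t,x)=\max_{t\le\tau\le t_1}X(\tau,x)-X(t,x)$. As $m\to\infty$, $P_j-P(s_j,\cdot)\to0$ uniformly. Since $G$ is smooth, summation by parts allows us to pass to the limit:
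$$-\int_s^{t_1}\!\!\int G\,P_t\le\int G(s)P(s).$$
We have $-P_t=u_t-k$ on $\{P>0\}$, and $P_t=0$ a.e.\ on $\{P=0\}$. Moreover, $P>0$ wherever $u_t>k$ and $t<t_1$. It follows that $-(u_t-k)P_t\ge(u_t-k)_+^2$ a.e., and that
$$P(s)+\int_s^{t_1}|P_t|\,dt=\int_s^{t_1}(|P_t|-P_t)\,dt=2\int_s^{t_1}(u_t-k)_+\,dt .$$
Since $0\le P\le2M$ and $|\z|\le L$, we arrive at
$$\int_s^{t_1}\!\!\int\eta(u_t-k)_+^2\le2M\int\eta\,(u_t(s)-k)_++2L\int_s^{t_1}\!\!\int|\nabla\eta|(u_t-k)_+ .$$

{\flushleft\bf Step 3.} Multiply by $k^{q-3}$ and integrate over $k>0$. Adding the same inequality for $-u$, we get
$$\int_s^{t_1}\!\!\int\eta|u_t|^q\le qM\int\eta|u_t(s)|^{q-1}+qL\int_s^{t_1}\!\!\int|\nabla\eta||u_t|^{q-1}.$$
Now replace $\eta$ by $\eta^q$, multiply by $(\chi^q)'(s)$ and integrate in $s$. This gives
$$\iint_Q|\chi\eta u_t|^q\le q^2\Big(\frac M{t_1-t_0}+L\|\nabla\eta\|_\infty\Big)\iint_Q|\chi\eta u_t|^{q-1},$$
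and H\"older's inequality proves the estimate. The last assertion follows from Proposition \ref{prop:approx}.
\end{proof}

In the rest of the section, $Q_\rho=(-\rho,\rho)\times B_\rho(0)$ and $q=2N+2$.

\begin{lemma}\label{lem:DG}
For all $C_0\ge1$ and $\delta\in(0,1)$ there is $\eps>0$ with the following property. Let $v$ and $\z$ be smooth in $Q_2$, with
$$v_t=\divi\z,\qquad|\z|\le C_0,\qquad\z\cdot\nabla v\ge C_0^{-1}|\nabla v|-C_0,\qquad\|v_t\|_{L^q(Q_2)}\le1 .$$
If $\|v\|_{L^1(Q_2)}\le\eps$, then $|v|\le\delta$ in $Q_1$.
\end{lemma}

\begin{proof}
Put $k_j=\delta(1-2^{-j-1})$, $\rho_j=1+2^{-j}$ and $E_j=\{v>k_j\}\cap Q_{\rho_j}$. Let $w=\min\{(v-k_j)_+,k_{j+1}-k_j\}$, and let $\zeta\in C_c^\infty(Q_{\rho_j})$ be a cutoff function equal to $1$ on $Q_{\rho_{j+1}}$. Multiplying the equation by $\zeta w$ and integrating by parts in $x$, we get
$$\iint\zeta|\nabla w|\le C2^j|E_j|+C\iint_{E_j}|v_t|\le C2^j|E_j|^{1-1/q}.$$
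The same bound holds for $\iint\zeta|w_t|$. The Sobolev inequality for $\zeta w$ in $\R^{N+1}$ then gives
$$\delta2^{-j-2}|E_{j+1}|^{\frac N{N+1}}\le C2^j|E_j|^{1-1/q},\qquad\text{so}\qquad|E_{j+1}|\le C_\delta16^j|E_j|^{1+\frac1{2N}} .$$
Since $|E_0|\le2\eps/\delta$, we have $|E_j|\to0$ if $\eps$ is small. The same argument applies to $-v$.
\end{proof}

\begin{theorem}\label{thm:partial}
Assume {\rm(A1)--(A2)}, and let $u$ be a locally bounded weak solution. Suppose that $f$ is smooth near $(x_0,\xi_0)$, that $D^2_\xi f(x_0,\xi_0)>0$, and that for some $t_0\in(0,T)$
\begin{equation}\label{eq:flat}
\liminf_{r\to0}\ \inf_{c\in\R}\ \frac1{r^{N+1}}\int_{B_r(x_0)}|u(t_0,x)-c-\xi_0\cdot(x-x_0)|\,dx=0 .
\end{equation}
Then $(t_0,x_0)$ is a regular point. Moreover, if $(t_0,x_0)\in I\times B$, the approximations from Proposition \ref{prop:approx} converge to $u$ in $C^\infty$ near $(t_0,x_0)$.

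In particular, if $f$ is smooth and $D^2_\xi f>0$ everywhere, then $\cL^N(\Sigma_t)=0$ for every $t\in(0,T)$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Choose $\delta>0$ so that $f$ is smooth, with $D^2_\xi f>0$, near $\overline{B_\delta(x_0)}\times\overline{B_{2\delta}(\xi_0)}$. For large $n$, the functions $f_n$ are uniformly elliptic and bounded in every $C^k$ on this set. For small $r>0$ and $c\in\R$, put
$$v(t,x)=\frac{u_n(t_0+r^2t,\,x_0+rx)-c}r-\xi_0\cdot x .$$
Then $v_t=F_{n,r}(D^2v,\nabla v,x)$, where, with $b_n=\sum_i\partial_{x_i}\partial_{\xi_i}f_n$,
$$F_{n,r}(X,\theta,x)=\tr\big(D_\xi^2f_n(x_0+rx,\xi_0+\theta)X\big)+r\,b_n(x_0+rx,\xi_0+\theta).$$

Consider the map $\psi\mapsto F_{n,r}(D^2\psi,\nabla\psi,\cdot)$ from functions in $C^{4,1/2}(\overline{B_1})$ vanishing on $\partial B_1$ to $C^{2,1/2}(\overline{B_1})$. It is bounded in $C^2$ near $\psi=0$, uniformly in $n$ and $r$. Its value at $0$ is $O(r)$, and its linearisation there is $\tr(D^2_\xi f_n(x_0,\xi_0)D^2\,\cdot\,)+O(r)$. By the Schauder estimates and the inverse function theorem, for small $r$ it has a zero $\psi$ with $\|\psi\|_{C^4}\le Cr$.

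The function $w=v-\psi$ solves the equation with operator $F_{n,r}(X+D^2\psi,\theta+\nabla\psi,x)$. Theorem \ref{thm:wang} applies to this operator, with a constant $\delta_0\in(0,1)$ independent of large $n$ and small $r$.

{\flushleft\bf Step 2.} By Lemma \ref{lem:velocity}, $\|v_t\|_{L^q(Q_2)}\le Cr^{1-(N+2)/q}$, which tends to $0$ with $r$, uniformly in $n$. By \eqref{eq:flux}, the function $v$ and the rescaled field $\ba_n(\cdot,\nabla u_n)$ satisfy the remaining structural assumptions of Lemma \ref{lem:DG}, with $C_0=C_0(\alpha,L,\xi_0)$. Let $\eps$ be the constant which that lemma gives for $\delta_0/2$. We have
$$\|v\|_{L^1(Q_2)}\le4\|v(0)\|_{L^1(B_2)}+4\|v_t\|_{L^1(Q_2)} .$$
By \eqref{eq:flat} and Proposition \ref{prop:approx}(i), we can fix $r$ and $c$ so that this is at most $\eps$ for all large $n$. We take $r$ so small that also $\|\psi\|_{C^4}\le\min\{\delta,\delta_0/2\}$.

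Then $|w|\le\delta_0$ in $Q_1$. Theorem \ref{thm:wang}, shifted in time, gives $|\nabla v|\le2\delta$ in $(-\frac18,\frac18)\times B_{1/2}$. Thus $|\nabla u_n-\xi_0|\le2\delta$ in a fixed neighbourhood of $(t_0,x_0)$, and the classical estimates bound $u_n$ in every $C^k$ on a smaller one. This proves the first two assertions.

For the last one, recall that $u(t)\in BV_{loc}(\Omega)$ for every $t$. By \cite[Theorem 3.83]{AFP}, condition \eqref{eq:flat} holds at a.e.\ $x_0$ with $\xi_0=\nabla u(t,x_0)$.
\end{proof}

\begin{example}
In plastic antiplanar shear, $f(\xi)=\frac12|\xi|^2$ for $|\xi|\le1$ and $f(\xi)=|\xi|-\frac12$ for $|\xi|\ge1$. Let $u$ be a locally bounded weak solution. The regular points with $|\nabla u|<1$ form an open subset of $(0,T)\times\Omega$, on which $u$ solves the heat equation. By Theorem \ref{thm:partial}, for every $t>0$ the slice of this set agrees with the elastic region $\{|\nabla u(t)|<1\}$ up to a null set.
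\end{example}

\section{The singular set}\label{sec:singular}

Throughout this section $f$ satisfies (A1)--(A3). Let $u$ be a classical solution and let $\eta\in C_c^\infty(\Omega)$. Let $\varphi\ge0$ be locally Lipschitz on $[0,\infty)$, with $\varphi'>0$ on $\{\varphi>0\}$, and put $\Phi(s)=\int_0^s\varphi$. We multiply \eqref{eq:bernstein} by $\eta^2\varphi(W)$ and integrate by parts. Since $|A|\le\Lambda/W$, the terms which are linear in $\nabla W$ are at most
$$C|\eta|(|\eta|+|\nabla\eta|)\,\varphi\Big(\frac{A\nabla W\cdot\nabla W}{W}\Big)^{1/2}\le\frac12\eta^2\varphi'A\nabla W\cdot\nabla W+C(\eta^2+|\nabla\eta|^2)\frac{\varphi^2}{W\varphi'} .$$
Therefore
\begin{equation}\label{eq:test}
\begin{split}
\frac d{dt}\int\eta^2\Phi(W)+\frac\lambda2\int\eta^2\Big(\varphi'(W)&\frac{|\nabla W|^2}{W^\mu}+\varphi(W)\frac{|D^2u|^2}{W^{\mu+3}}\Big)\\
&\le C\int_{\{\varphi(W)>0\}}(\eta^2+|\nabla\eta|^2)\Big(\varphi(W)+\frac{\varphi(W)^2}{W\varphi'(W)}\Big).
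\end{split}
\end{equation}
We first use \eqref{eq:test} to show that gradient bounds propagate forward in time. For the area integrand this goes back to \cite{LT,Ecker}.

\begin{lemma}\label{lem:forward}
Let $B_{4R}\Subset\Omega$, and let $u$ be a classical solution in $[t_0,t_1]\times B_{4R}$ with $W(t_0,\cdot)\le K$. Then $W\le C$ in $[t_0,t_1]\times B_R$, where $C$ depends only on $f$, the ball, $K$ and $t_1-t_0$.
\end{lemma}

\begin{proof}
Taking $\varphi(s)=s^{p-1}$, $p\ge2$, in \eqref{eq:test}, we get
\begin{equation}\label{eq:moser}
\frac d{dt}\int\eta^2W^p+cp^2\int\eta^2W^{p-\mu-2}|\nabla W|^2\le Cp\int(\eta^2+|\nabla\eta|^2)W^{p-1}.
\end{equation}
Let $\eta=\zeta^p$, where $\zeta\in C_c^\infty(B_{4R})$ is a cutoff function equal to $1$ on $B_{2R}$. The right-hand side is then at most $C_p\int(\zeta^2W)^{p-1}\le C_p(1+\int\eta^2W^p)$. By Gronwall's lemma, $\int_{B_{2R}}W^p$ is bounded on $[t_0,t_1]$ for each $p$.

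Now put $\kappa=1+\frac2{N+1}$ and $p_j=\frac{\mu(N+1)}2(1+\kappa^j)$, so that $p_{j+1}=\kappa p_j-\mu$. Let $r_j=R(1+2^{-j})$ and
$$I_j=K^{p_j}+\int_{t_0}^{t_1}\!\!\int_{B_{r_j}}W^{p_j}.$$
Let $\eta\in C_c^\infty(B_{r_j})$ be a cutoff function equal to $1$ on $B_{r_{j+1}}$, and put $h=\eta W^{(p_j-\mu)/2}$. By \eqref{eq:moser},
$$\sup_t\int\eta^2W^{p_j}+\iint|\nabla h|^2\le C4^jp_jI_j .$$
By the H\"older and Sobolev inequalities, at each time
$$\int_{B_{r_{j+1}}}W^{p_{j+1}}\le\|h\|^2_{L^{2(N+1)/(N-1)}}\Big(\int\eta^2W^{p_j}\Big)^{\kappa-1}\le C\Big(\int|\nabla h|^2\Big)\Big(\int\eta^2W^{p_j}\Big)^{\kappa-1}.$$
Hence $I_{j+1}\le(C4^jp_jI_j)^\kappa$. Since $I_0$ is bounded, $\log I_j\le C\kappa^j$. So $I_j^{1/p_j}$ is bounded, and the lemma follows.
\end{proof}

The next lemma detects regular points using only the absolutely continuous part of the gradient.

\begin{lemma}\label{lem:criterion}
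Let $u$ be a locally bounded weak solution. Let $t$ be a time at which the conditions of Definition \ref{def:weak} hold and $u_t(t)\in L^N_{loc}(\Omega)$. Suppose that there is $\xi_0\in\R^N$ such that, for each $\eps>0$, the set $\{|\nabla u(t)-\xi_0|>\eps\}$ has density zero at $x_0$. Then $x_0\notin\Sigma_t$.
\end{lemma}

\begin{proof}
Put $v=u(t)-\xi_0\cdot x$ and $z_0=\ba(x_0,\xi_0)$, and fix $\delta>0$. There is $c_\delta>0$ such that, for $x$ near $x_0$,
$$(\ba(x,\xi_0+\theta)-z_0)\cdot\theta\ge c_\delta|\theta|\qquad\text{whenever }|\theta|\ge\delta .$$
Indeed, for $|\theta|=\delta$ this follows from strict convexity and continuity, and it extends along rays by monotonicity. By \eqref{eq:flux}, it implies $f^0(x,\theta)-z_0\cdot\theta\ge c_\delta|\theta|$ for all $\theta$. For $|\theta|<\delta$ the left-hand side is at least $(\ba(x,\xi_0)-z_0)\cdot\theta\ge-c_\delta\delta$, if $x$ is close enough to $x_0$. Thus, near $x_0$,
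$$(\z-z_0,Dv)\ge c_\delta\big(|Dv|-2\delta\cL^N\big).$$
Let $v_r$ be the mean of $v$ on $B_r=B_r(x_0)$. We apply \eqref{eq:pairing} to $\z-z_0$ and $v-v_r$, with a cutoff function in $B_r$ equal to $1$ on $B_{r/2}$. By the Sobolev--Poincar\'e inequality,
$$c_\delta\big(|Dv|(B_{r/2})-2\delta|B_r|\big)\le\int_{B_r}|v-v_r|\Big(|u_t|+\frac Cr|\z-z_0|\Big)\le C\omega(r)|Dv|(B_r),$$
where $\omega(r)=\|u_t\|_{L^N(B_r)}+r^{-1}\|\z-z_0\|_{L^N(B_r)}$. Since $\z=\ba(x,\nabla u)$ is bounded, the assumptions give $\omega(r)\to0$.

So $e(r)=r^{-N}|Dv|(B_r)$ satisfies $e(r/2)\le C\delta+\frac12e(r)$ for all small $r$, with $C=C(N)$. Hence $\limsup_{r\to0}e(r)\le2C\delta$. As $\delta$ is arbitrary, $e(r)\to0$. The Poincar\'e inequality gives \eqref{eq:flat}, and Theorem \ref{thm:partial} applies.
\end{proof}

We also need a standard trace inequality, with its dependence on the scale.

\begin{lemma}\label{lem:trace}
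Let $s>N-2$. Let $\nu$ be a finite measure supported in a compact subset $E$ of a ball $B$, with $\nu(B_\rho(x))\le\rho^s$ for all $x$ and $\rho$. If $h\in W^{1,2}(B)$, then $\nu$-a.e.\ point is a Lebesgue point of $h$, and the Lebesgue values $h^*$ satisfy
$$\int(h^*)^2\,d\nu\le C(N,s)\,r^{s-N}\int_B\big(h^2+r^2|\nabla h|^2\big)dx\qquad\text{for }0<r<\dist(E,\partial B).$$
\end{lemma}

\begin{proof}
Put $r_j=2^{-j}r$ and $d_j(x)=\big(r_j^{2-N}\int_{B_{r_j}(x)}|\nabla h|^2\big)^{1/2}$. By Fubini's theorem, $\int d_j^2\,d\nu\le r_j^{s+2-N}\int_B|\nabla h|^2$. Since $s>N-2$, it follows that $\int(\sum_jd_j)^2d\nu\le Cr^{s+2-N}\int_B|\nabla h|^2$. By the Poincar\'e inequality, each $x$ with $\sum_jd_j(x)<\infty$ is a Lebesgue point, and
$$|h^*(x)|\le C\Big(r^{-N}\int_{B_r(x)}h^2\Big)^{1/2}+C\sum_jd_j(x).$$
One more use of Fubini's theorem completes the proof.
\end{proof}

We can now prove the main result.

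\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}, and let $u$ be a locally bounded weak solution of \eqref{eq:flow}. Then $\Sigma_t\subset\Sigma_\tau$ whenever $0<\tau<t<T$, and
$$\cH^{N-2/\mu}(\Sigma_t)=0\qquad\text{for every }t\in(0,T).$$
The measure $D^su(t)$ is concentrated on $\Sigma_t$. If $\mu\le2$, then $u(t)\in W^{1,1}_{loc}(\Omega)$ for every $t\in(0,T)$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $(\tau,x_0)$ be a regular point, and let $\tau<t<t'<T$. Take the approximations $u_n$ on a cylinder containing $[\tau,t']\times\{x_0\}$. Condition \eqref{eq:flat} holds at $(\tau,x_0)$. So, by Theorem \ref{thm:partial}, the gradients $\nabla u_n(\tau)$ are uniformly bounded near $x_0$. By Lemma \ref{lem:forward}, they are uniformly bounded in $[\tau,t']\times B_R(x_0)$ for some $R>0$. The classical estimates then show that $(t,x_0)$ is regular. Hence $\Sigma_t\subset\Sigma_\tau$.

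{\flushleft\bf Step 2.} Fix $t_0\in(0,T)$ and a ball $B\Subset\Omega$, and let $J=(t_0/2,t_0)$. Take the approximations $u_n$ on a cylinder containing $\overline{J\times B}$, and put $W_n=\jb{\nabla u_n}$. For $K\ge\frac12$ we use \eqref{eq:test} with $\varphi(s)=(1-K/s)_+$. For $s>K$ we have
$$\varphi'(s)=\frac K{s^2},\qquad0\le\Phi(s)\le s,\qquad\varphi(s)+\frac{\varphi(s)^2}{s\varphi'(s)}\le\frac{2s}K .$$
We integrate over $J$ and use Proposition \ref{prop:approx}(ii). Taking first $K=\frac12$ and then any $K\ge1$, we obtain
\begin{equation}\label{eq:second}
\iint_{J\times B}\frac{|D^2u_n|^2}{W_n^{\mu+3}}\le C,\qquad\iint_{(J\times B)\cap\{K<W_n<2K\}}|\nabla W_n|^2\le CK^{\mu+1},
\end{equation}
with $C$ independent of $n$ and $K$.

Fix a smooth function $\vartheta:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $K\ge1$ put $h_K=\vartheta(\jb{\nabla u}/K)$. By \eqref{eq:second} and Proposition \ref{prop:approx}(iii), both $h_K$ and $(1-h_K)\nabla u$ belong to $L^2(J;W^{1,2}(B))$. Moreover,
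\begin{equation}\label{eq:hK}
\iint_{J\times B}|\nabla h_K|^2\le CK^{\mu-1},\qquad\iint_{J\times B}h_K^2\le\frac{\eps_K}K,
\end{equation}
where $\eps_K$ is the integral of $\jb{\nabla u}$ over $(J\times B)\cap\{\jb{\nabla u}>K\}$. Since $\nabla u\in L^1(J\times B)$, we have $\eps_K\to0$ as $K\to\infty$.

{\flushleft\bf Step 3.} Let $s=N-2/\mu$. Since $\mu>1$, we have $s>N-2$. Suppose that a compact set $E\subset\Sigma_{t_0}\cap B$ has $\cH^s(E)>0$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, it carries a nonzero finite measure $\nu$ with $\nu(B_\rho(x))\le\rho^s$.

Fix $K$. For a.e.\ $t\in J$, Lemma \ref{lem:criterion} is applicable, by Lemma \ref{lem:velocity}, and $\nu$-a.e.\ $x$ is a Lebesgue point of both $h_K(t)$ and $(1-h_K(t))\nabla u(t)$. Suppose that $h_K(t)^*(x)<1$ at such a point $x\in E$. Dividing the second function by $1-h_K(t)$, we see that $\nabla u(t)$ has a finite limit in density at $x$. Lemma \ref{lem:criterion} then gives $x\notin\Sigma_t$. This is impossible, because $E\subset\Sigma_{t_0}\subset\Sigma_t$ by Step 1. Therefore $h_K(t)^*=1$ $\nu$-a.e., for a.e.\ $t\in J$.

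We apply Lemma \ref{lem:trace} to $h_K(t)$, integrate over $J$ and use \eqref{eq:hK}. For $r<\dist(E,\partial B)$ this gives
$$|J|\,\nu(E)\le Cr^{-2/\mu}\Big(\frac{\eps_K}K+r^2K^{\mu-1}\Big).$$
Given $\sigma>0$, choose $r^2=\sigma K^{-\mu}$, which is admissible for large $K$. Then
$$|J|\,\nu(E)\le C\big(\sigma^{-1/\mu}\eps_K+\sigma^{1-1/\mu}\big).$$
Letting $K\to\infty$ and then $\sigma\to0$, we get $\nu(E)=0$, a contradiction. Since $\Sigma_{t_0}$ is relatively closed, it is a countable union of compact sets contained in balls $B\Subset\Omega$. Hence $\cH^s(\Sigma_{t_0})=0$.

Finally, $u(t)$ is smooth outside $\Sigma_t$, so $D^su(t)$ is concentrated on $\Sigma_t$. If $\mu\le2$, then $\cH^{N-1}(\Sigma_t)=0$, and so $|Du(t)|(\Sigma_t)=0$ by \cite[Lemma 3.76]{AFP}.
\end{proof}

\begin{example}
Let $\Omega$ be a bounded Lipschitz domain and let $u_0\in L^2(\Omega)\cap L^N_{loc}(\Omega)$. Let $u$ be the solution of \eqref{eq:area} given by \cite{GM}, with the Neumann condition or with any Dirichlet datum in $L^1(\partial\Omega)$. By Proposition \ref{prop:bounded} and Theorem \ref{thm:main}, $u$ is smooth outside a closed set whose time slices are nonincreasing and satisfy
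$$\cH^{N-2/3}(\Sigma_t)=0\qquad\text{for every }t>0 .$$
The same holds for $f(x,\xi)=w(x)\sqrt{1+g(x)\xi\cdot\xi}$, where the weight $w>0$ and the positive definite matrix $g$ are smooth on $\overline\Omega$.
\end{example}

\section{Optimality of the results}\label{sec:sharp}

In this section $\mu>2$ and $f(\xi)=\phi(|\xi|)$, where $\phi(0)=1$, $\phi'(0)=0$ and $\phi''(s)=\jb s^{-\mu}$. This Lagrangian satisfies (A1)--(A3), and for $\mu=3$ it is the area integrand. We show that a singular part which is surrounded by a sufficiently steep slope does not change for some time. The barrier is modelled on the singular separable solutions of the fast diffusion equation \cite{Vazquez}.

\begin{theorem}\label{thm:sharp}
Let $E\subset[\frac14,\frac34]$ be a nonempty compact set such that $d=\dist(\cdot,E)$ satisfies $\int_0^1d^{-2/\mu}<\infty$, and let $\nu\ge0$ be a finite measure on $E$. Let $u$ be the solution of the Neumann problem in $\Omega=(0,1)^N$ with initial datum
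$$u_0(x)=U_0(x_1),\qquad U_0(s)=\int_0^sd^{-2/\mu}+\nu([0,s]).$$
There is $T_0=T_0(\mu)>0$ such that, for all $t\in(0,T_0]$,
$$\Sigma_t=E\times(0,1)^{N-1}\qquad\text{and}\qquad D^su(t)=D^su_0 .$$
\end{theorem}

\begin{proof}
{\bf Step 1.} We work in one variable $x\in[0,1]$. For $n\ge8$, mollify the measure $d^{-2/\mu}\cL^1+\nu$ on $\R$ at scale $1/n$, and multiply the result by a cutoff function in $C_c^\infty(0,1)$ equal to $1$ on $[\frac1n,1-\frac1n]$. This gives functions $V_{0,n}\ge0$ with
$$V_{0,n}\ge(d+1/n)^{-2/\mu}\qquad\text{on }[\tfrac18,\tfrac78].$$
They are locally uniformly bounded outside $E$, and their primitives $U_{0,n}$, normalised by $U_{0,n}(0)=0$, are uniformly bounded and converge to $U_0$ in $L^2(0,1)$.

Let $U_n$ solve $U_t=(\phi'(U_x))_x$ with the Neumann condition and datum $U_{0,n}$. By even periodic extension and the maximum principle for $V=\partial_xU_n$, the solution is smooth for all times and $V\ge0$. The functions $U_n(t,x_1)$ solve the Neumann problem in $\Omega$. By \cite{GM}, this problem is the gradient flow of a convex functional, so it is a contraction in $L^2$. Hence $u(t,x)=U(t,x_1)$, where $U_n(t)\to U(t)$ in $L^2(0,1)$ uniformly in $t$. By Lemma \ref{lem:forward}, every point with $x_1\notin E$ is regular.

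{\flushleft\bf Step 2.} Put $y=\int_V^\infty\jb s^{-\mu}ds$ and $\gamma=1-1/\mu$. Then $y$ is comparable with $\jb V^{1-\mu}$, and
$$V_t=-y_{xx},\qquad y_t=\jb V^{-\mu}y_{xx},\qquad\jb V^{-\mu}\le Cy^{1/\gamma}.$$
Fix $x_0\in E$ and let $\rho(x)=n^{-2}+(x-x_0)^2$. Note that $(\rho^\gamma)''\le2\rho^{\gamma-1}$. We have $y\le C_1\rho^\gamma$ on the parabolic boundary, with $C_1=C_1(\mu)$. On $[\frac18,\frac78]$ this follows from the lower bound on $V_{0,n}$. Elsewhere it holds because $y$ is bounded and $\rho\ge1/64$.

We claim that $y<(2C_1+C_2t)\rho^\gamma$ for $t\le T_0:=C_1/C_2$, if $C_2=C_2(\mu)$ is large. At a first touching point we would have
$$C_2\rho^\gamma\le y_t=\jb V^{-\mu}y_{xx}\le C(3C_1)^{1/\gamma}\rho\cdot6C_1\rho^{\gamma-1},$$
which is false for large $C_2$. This proves the claim. Minimising over $x_0\in E$, we get
\begin{equation}\label{eq:barrier}
0\le y\le3C_1(n^{-2}+d^2)^\gamma\qquad\text{in }[0,T_0]\times[0,1].
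\end{equation}

{\flushleft\bf Step 3.} Let $t\in(0,T_0]$. By \eqref{eq:barrier}, $\jb V\ge c(n^{-2}+d^2)^{-1/\mu}$. In the limit, $DU(t)\ge(c\,d^{-2/\mu}-1)\cL^1$. So $U(t)$ is not Lipschitz near any point of $E$, which identifies $\Sigma_t$.

From $V_t=-y_{xx}$ and \eqref{eq:barrier} we also obtain, for $\zeta\in C_c^\infty(0,1)$,
$$\Big|\int\zeta\,DU(t)-\int\zeta\,DU_0\Big|\le3C_1t\int_0^1|\zeta''|\,d^{2-2/\mu}.$$
Let $E'\subset E$ be compact. Take $0\le\zeta\le1$ equal to $1$ on $E'$, supported in the $r$-neighbourhood of $E'$, and with $|\zeta''|\le Cr^{-2}$. The right-hand side is then at most $C\int_{\{d\le r\}}d^{-2/\mu}$, which tends to $0$ with $r$. Hence $DU(t)(E')=\nu(E')$. Since $E$ is a null set and $U(t)$ is smooth outside $E$, we conclude that $D^sU(t)=\nu$.
\end{proof}

\begin{example}\label{ex:cantor}
Put $\sigma=1-2/\mu$ and $\ell_k=\frac12\big(2^k(k+1)^2\big)^{-1/\sigma}$, so that $\ell_0=\frac12$ and $\ell_{k+1}<\ell_k/2$. Let $E\subset[\frac14,\frac34]$ be the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $\ell_k$. Let $\nu$ give mass $2^{-k}$ to each of them. Then $E$ is a null set, and summing over its gaps gives
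$$\int_0^1d^{-2/\mu}\le C+C\sum_k2^k\ell_k^\sigma<\infty .$$
An interval of length $r\in[\ell_{k+1},\ell_k)$ meets at most two intervals of generation $k$, so its $\nu$-measure is at most $Cr^\sigma\log^2r$. Consequently, $\nu\otimes\cL^{N-1}$ vanishes on every set of dimension less than $N-1+\sigma$. By Theorems \ref{thm:main} and \ref{thm:sharp}, the corresponding continuous datum $u_0$ yields a bounded solution with
$$\dim_{\cH}\Sigma_t=N-\frac2\mu\qquad\text{for all }t\in(0,T_0].$$
Moreover, $Du(t)$ has a nonzero Cantor part which charges no set of smaller dimension. So the exponent in Theorem \ref{thm:main} is optimal both for $\Sigma_t$ and for $D^su(t)$. The example also shows that $\mu=2$ is the exact threshold for instantaneous $W^{1,1}$ or $SBV$ regularity; for jumps in one dimension, compare \cite{BDP}.
\end{example}

\begin{example}
The space $L^N_{loc}$ in Proposition \ref{prop:bounded} cannot be replaced by $L^p_{loc}$ with $2\le p<N$, for any Lagrangian satisfying (A1). Let $\Omega$ be bounded, let $\{x_j\}$ be dense in $\Omega$, and let $1<\beta<N/p$. Then
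$$u_0=\sum_j2^{-j}|x-x_j|^{-\beta}\in L^p(\Omega).$$
Let $u\in C([0,T);L^2(\Omega))$ be a weak solution with this datum. Let $\eta_r$ be a cutoff function supported in $B_{2r}(x_j)$ and equal to $1$ on $B_r(x_j)$. Since $|\z|\le L$,
$$\frac1{r^N}\int\eta_ru(t)\,dx\ge c_jr^{-\beta}-\frac{CLt}r\longrightarrow\infty\qquad\text{as }r\to0 .$$
Thus $u(t)$ is unbounded in every ball, and $\Sigma_t=\Omega$ for all $t\in(0,T)$.
\end{example}

\end{document}
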